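\documentclass[12pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introconj}[introthm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\re}{\mathrm{e}}
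\newcommand{\tr}{\mathrm{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\bmu}{\boldsymbol{\mu}}

\title[A short proof for membrane indices of fivefolds]
{The vertex formula and integrality of membrane indices of fivefolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For Calabi--Yau fivefolds with a skeletal, locally anti-diagonal torus action, Schuler expressed the Gromov--Witten series of classes supported away from anti-diagonal strata through the topological vertex and deduced the integrality of their membrane indices. We give a short proof of both theorems. Ordinary localisation and a cancellation of weights replace capped localisation, and a one-line recursion replaces the congruences used for integrality.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%----------------------------------------------------------------------
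\section*{Introduction}

\subsection{Gromov--Witten series and membrane indices}
Let a torus $\T\cong(\bC^\times)^m$ act on a Calabi--Yau fivefold $Z$, preserving the holomorphic volume form, and let $\epsilon_1,\dots,\epsilon_m$ be a basis of its weight lattice. Brini and Schuler \cite{BS24} proposed that the formal series
\[
\GW_\beta(Z,\T)\coloneqq\sum_{g\geq0}\int_{[\Mbar_g(Z,\beta)]^{\mathrm{virt}}_\T}1
\]
computes an index of M2-branes. To state the numerical content of this proposal, put
\[
R\coloneqq\bZ\Big[q_1^{\pm1/2},\dots,q_m^{\pm1/2},
\big\{\big(1-{\textstyle\prod_i}q_i^{n_i/2}\big)^{-1}\big\}_{\boldsymbol n\in\bZ^m\setminus\{0\}}\Big].
\]

\begin{introconj}[{\cite{Sch26}}]\label{conj:A}
There are elements $\Omega_\beta\in R[\frac12]$, the \textbf{membrane indices}, for which the substitution $q_i=\re^{\epsilon_i}$ gives
\begin{equation}\label{eq:GV}
\GW_\beta(Z,\T)=\sum_{k\beta'=\beta}\frac1k\,\Omega_{\beta'}(q_1^k,\dots,q_m^k).
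\end{equation}
For skeletal actions they lie in $R$.
\end{introconj}

The purpose of this note is to give a simpler proof of the main theorem of \cite{Sch26}. Its hypotheses are recalled in Section~\ref{sec:formalism}.

\begin{introthm}[{\cite{Sch26}}]\label{thm:B}
Suppose the action is skeletal and locally anti-diagonal. Then \eqref{eq:GV} holds, with membrane indices in $R$, for all curve classes supported away from anti-diagonal strata.
\end{introthm}

\subsection{The vertex formula and its proof}
Theorem~\ref{thm:B} rests on a closed formula, which we also reprove.

\begin{introthm}[{\cite{Sch26}}; Theorem~\ref{thm:vertex}]\label{thm:C}
Under the same hypotheses, the disconnected series is a finite sum over partitions placed on the one-skeleton $\Gamma$ of $Z$,
\[
\GW^\bullet_\beta(Z,\T)=\sum_{\bmu}\ \prod_{e\in E(\Gamma)}E(e,\bmu)\prod_{v\in V(\Gamma)}\cW(v,\bmu),
\]
where $E(e,\bmu)$ is an explicit signed monomial and $\cW(v,\bmu)$ is the topological vertex of Aganagic--Klemm--Mari\~no--Vafa \cite{AKMV05}.
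\end{introthm}

The original proof of Theorem~\ref{thm:C} partially compactifies every vertex and edge and extends capped localisation to fivefolds. It then evaluates the capped edges by relative localisation, rubber integrals and Gamma function identities. Theorem~\ref{thm:B} is deduced by expanding the plethystic logarithm and proving congruences for its terms one prime at a time.

We replace these steps by two observations.
\begin{enumerate}
\item[(i)] In the \emph{ordinary} localisation formula, the factor of an edge is a sign times one factor for each of its ends (Lemma~\ref{lem:edge}). The reason is that the normal bundle differs from a bundle of the form $V\oplus V^\vee$ in only one weight at each end. The end factors are exactly those that occur in the classical Hodge integral formula for the topological vertex. Theorem~\ref{thm:C} then follows from one use of the orthogonality of characters.
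\item[(ii)] For a monomial $x\neq1$, the plethystic exponential $F(y)=\Exp\big(ry/(1-x)\big)$ satisfies $F(y)=F(xy)\Exp(ry)$. Solving this recursion requires division by $1-x^n$, but never by an integer (Lemma~\ref{lem:Exp}). This gives the integrality of both the vertex and the membrane indices.
\end{enumerate}

\subsection{Outline of the paper}
Section~\ref{sec:formalism} states the vertex formula and derives Theorem~\ref{thm:B} from it. Section~\ref{sec:example} illustrates the conventions in one example. The vertex formula is proven in Section~\ref{sec:proof}, and observation (ii) in Appendix~\ref{sec:Exp}.

\subsection{Context}

\subsubsection{Results used}
Besides standard facts on symmetric functions \cite{Mac95}, we quote virtual localisation \cite{GP99}, Mumford's relation \cite{Mum83} and the evaluation of the Calabi--Yau vertex of $\bC^3$ (Theorem~\ref{thm:Hodge}). All three are also inputs of \cite{Sch26}. The last is a deep theorem about threefolds, whose own proof involves relative stable maps. It is quoted in \cite[Sec.~3.3.1]{Sch26} as a formula for relative invariants. We quote it as a formula for triple Hodge integrals, and the two forms are equivalent by \cite[Sec.~6]{LLLZ09}. With this choice the passage to fivefolds needs no relative geometry.

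\subsubsection{Earlier work}
The statements, the diagrammatic rules and the idea of applying Mumford's relation separately at each fixed point are Schuler's; for that idea see also \cite{BS24,YZ26}. Distributing edge factors among the vertices is the method used for toric threefolds by Diaconescu--Florea \cite{DF05} and Zhou \cite{Zho03}. What we add is that it still works in dimension five, where the anti-diagonal plane may change from one end of an edge to the other.

The integrality argument of \cite{Sch26} follows Peng \cite{Pen07} and Konishi \cite{Kon06}. The recursion we use instead is Euler's classical device for expanding $q$-exponentials. A parallel statement is the extension of the Kapranov zeta function to the Grothendieck ring of stacks; see \cite{GLM10}.

We make no claim beyond the hypotheses of Theorem~\ref{thm:B}. For recent conjectures and evidence concerning general torus actions, see \cite{GPS26,HS26}.

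%----------------------------------------------------------------------
\section{The vertex formalism}\label{sec:formalism}

\subsection{Geometric preliminaries}
Let $Z$ be a smooth quasi-projective fivefold with an action of $\T$.

\begin{defn}
The action is \textbf{Calabi--Yau} if it preserves a nowhere vanishing holomorphic five-form. It is \textbf{skeletal} if there are finitely many fixed points and finitely many one-dimensional orbits with a fixed point in their closure. A skeletal action is \textbf{locally anti-diagonal} if at each fixed point two of the tangent weights are opposite.
\end{defn}

\begin{rmk}
The wording of \cite[Def.~1.1]{Sch26} counts all one-dimensional orbits. Two opposite weights always produce infinitely many of these, namely the hyperbolas $xy=c$, so we count only those which approach a fixed point. This only weakens the hypothesis.
\end{rmk}

We assume all three properties from now on. The action can be linearised near each fixed point. Hence the five tangent weights there are non-zero, none is a positive multiple of another, and the one-dimensional orbits approaching the point are the five axes.

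Let $\Gamma$ be the resulting five-valent graph. Its vertices $v$ are the fixed points, its edges $e$ are the compact orbit closures $C_e\cong\bP^1$, and its leaves are the non-compact axes. Each half-edge $h$ carries its tangent weight $\epsilon_h$. The two half-edges at $v$ with opposite weights are called \textbf{anti-diagonal}. We call the other three \textbf{regular}; by the Calabi--Yau condition their weights sum to zero. An edge is regular if both of its halves are.

\begin{lem}\label{lem:indep}
The weight of a regular half-edge at $v$ is not proportional to any of the other four weights at $v$.
\end{lem}

\begin{proof}
Otherwise three weights at $v$ are collinear: either this weight and the anti-diagonal pair, or all three regular weights. Among three collinear non-zero vectors, two are positive multiples of each other.
\end{proof}

\subsection{Gromov--Witten invariants}
The invariants are defined by virtual localisation. They lie in the field of formal sums of homogeneous rational functions of $\epsilon_1,\dots,\epsilon_m$ with degrees bounded below. We embed $R$ in this field by $q_i^{1/2}=\re^{\epsilon_i/2}$.

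A $\T$-fixed stable map covers each $C_e$ with some total degree $d_e$, and $\bd=(d_e)_e$ is called its \textbf{skeletal degree}. Let $\GW_{\bd}$ be the all-genus contribution of the connected fixed maps of skeletal degree $\bd\neq0$. The disconnected contributions are given by
\begin{equation}\label{eq:disc}
\sum_{\bd}\GW^\bullet_{\bd}\,Q^{\bd}=\exp\sum_{\bd\neq0}\GW_{\bd}\,Q^{\bd}.
\end{equation}
One obtains $\GW_\beta(Z,\T)$ and $\GW^\bullet_\beta(Z,\T)$ by summing over all $\bd$ with $\sum_ed_e[C_e]=\beta$. There are finitely many such $\bd$ because $Z$ is quasi-projective.

A skeletal degree is \textbf{supported away from anti-diagonal strata} if $d_e=0$ for every non-regular edge. A class $\beta$ has this property if every $\bd$ of class $\beta$ does.

\subsection{Combinatorial preparations}
At each vertex $v$ choose one of the two anti-diagonal weights and call it $\epsilon_v$. Choose also a cyclic order $\sigma$ of the three regular half-edges. For a regular edge $e=(h,h')$ joining $v$ to $v'$ we abbreviate
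\begin{equation}\label{eq:abbr}
t=\epsilon_h=-\epsilon_{h'},\qquad a=\epsilon_{\sigma(h)},\qquad b=\epsilon_v,\qquad
a'=\epsilon_{\sigma(h')},\qquad b'=\epsilon_{v'}.
\end{equation}
The normal bundle $N$ of $C_e$ then has weights
\begin{equation}\label{eq:normal}
(a,\,-a-t,\,b,\,-b)\ \text{ at }v,\qquad (a',\,-a'+t,\,b',\,-b')\ \text{ at }v'.
\end{equation}
It splits into equivariant line bundles, and a line bundle of degree $f$ with weight $x$ at $v$ has weight $x-ft$ at $v'$. So the multisets $\{\pm a,\pm b\}$ and $\{\pm a',\pm b'\}$ agree modulo $\bZ t$. We may therefore fix integers $f_1,f_2,p_1,p_2$ with
\begin{equation}\label{eq:match}
(a-f_1t,\ b-f_2t)=\big((-1)^{p_1}a',\,(-1)^{p_2}b'\big)
\quad\text{or}\quad\big((-1)^{p_1}b',\,(-1)^{p_2}a'\big).
\end{equation}
The \textbf{framing parity} and the \textbf{mixing parity} of $e$ are $f_e\equiv f_1+f_2$ and $p_e\equiv p_1+p_2$ modulo two. In both cases of \eqref{eq:match},
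\begin{equation}\label{eq:product}
(a-f_1t)(b-f_2t)=(-1)^{p_e}a'b'.
\end{equation}

\subsection{Diagrammatic rules}
Let $\bd$ be supported away from anti-diagonal strata. We denote by $\cP_{\bd}$ the set of the following assignments $\bmu$ of partitions to half-edges. On a regular edge $e=(h,h')$ we require $|\mu_h|=d_e$, and $\mu_{h'}=\mu_h$ or $\mu_{h'}=\mu_h^\tr$ according as $p_e$ is even or odd. All other half-edges carry the empty partition.

Put $\kappa(\mu)=\sum_i\mu_i(\mu_i-2i+1)$, so that $\kappa(\mu^\tr)=-\kappa(\mu)$. A regular edge has weight
\begin{equation}\label{eq:E}
E(e,\bmu)\coloneqq(-1)^{(f_e+p_e)d_e}
\exp\left(\frac{\kappa(\mu_h)}2\cdot\frac{ab-(-1)^{p_e}a'b'}{t}\right),
\end{equation}
and every other edge has weight $1$. The topological vertex is the cyclically symmetric function of three partitions
\begin{equation}\label{eq:W}
\cW_{\mu^1,\mu^2,\mu^3}(q)\coloneqq q^{\kappa(\mu^1)/2}\,s_{\mu^3}(q^\rho)
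\sum_\eta s_{(\mu^1)^\tr/\eta}\big(q^{\rho+\mu^3}\big)\,s_{\mu^2/\eta}\big(q^{\rho+(\mu^3)^\tr}\big).
\end{equation}
Here $q^{\rho+\mu}=(q^{\mu_i-i+1/2})_{i\geq1}$ stands for the specialisation of symmetric functions which sends the $k$th power sum to $r_\mu(q^k)$, where
\begin{equation}\label{eq:r}
r_\mu(q)\coloneqq\frac{q^{-1/2}}{1-q^{-1}}+\sum_{i=1}^{\ell(\mu)}q^{-i+1/2}(q^{\mu_i}-1).
\end{equation}
A vertex $v$ with cyclic order $(h_1\,h_2\,h_3)$ has weight
$\cW(v,\bmu)\coloneqq\cW_{\mu_{h_1},\mu_{h_2},\mu_{h_3}}(\re^{\epsilon_v})$.

\subsection{The vertex formula}
Theorem~\ref{thm:C} is the sum of the following identity over the skeletal degrees of class $\beta$.

\begin{thm}\label{thm:vertex}
For any of the above choices and every $\bd$ supported away from anti-diagonal strata,
\[
\GW^\bullet_{\bd}=\sum_{\bmu\in\cP_{\bd}}\ \prod_{e\in E(\Gamma)}E(e,\bmu)\prod_{v\in V(\Gamma)}\cW(v,\bmu).
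\]
\end{thm}

We prove it in Section~\ref{sec:proof}.

\subsection{On Conjecture~\ref{conj:A}}
Let $\Psi_k$ be the endomorphism $q_i^{1/2}\mapsto q_i^{k/2}$ of $R$. For $r\in R$ and a formal variable $y$ put
\begin{equation}\label{eq:Exp}
\Exp(ry)\coloneqq\exp\sum_{k\geq1}\frac{\Psi_k(r)\,y^k}k=1+ry+\cdots.
\end{equation}
By Lemma~\ref{lem:Exp}, all coefficients of this series lie in $R$. As in \cite{Sch26}, integrality holds for each skeletal degree separately.

\begin{thm}\label{thm:integral}
There are elements $\Omega_{\bd}\in R$, indexed by the non-zero skeletal degrees supported away from anti-diagonal strata, such that for all these degrees
\[
\GW_{\bd}=\sum_{k\mid\bd}\frac1k\,\Psi_k(\Omega_{\bd/k}).
\]
\end{thm}

\begin{proof}
By \eqref{eq:product}, the quotient
\[
\frac{ab-(-1)^{p_e}a'b'}t=f_2a+f_1b-f_1f_2t
\]
is a weight of $\T$. So each edge weight is a signed monomial in $R$.

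Now take $q=\re^{\epsilon_v}$. Then $r_\mu(q)\in R$ since $\epsilon_v\neq0$. The complete symmetric functions of $q^{\rho+\mu}$ are the coefficients of $\Exp(r_\mu(q)y)$, so they lie in $R$. By the Jacobi--Trudi determinant, so do the skew Schur functions in \eqref{eq:W}, and hence the vertex weights.

Set $Q_e=0$ in \eqref{eq:disc} for all non-regular edges and call the resulting series $F$. By Theorem~\ref{thm:vertex} it has coefficients in $R$, and its constant term is $1$. Suppose a series over $R$ has the form
\[
1+\sum_{|\bd|=n}\Omega_{\bd}Q^{\bd}+(\text{terms of total degree}>n).
\]
Dividing by $\prod_{|\bd|=n}\Exp(\Omega_{\bd}Q^{\bd})$ gives a series over $R$ of the same form with $n+1$ in place of $n$. Starting from $F$ and $n=1$, we obtain $F=\prod_{\bd\neq0}\Exp(\Omega_{\bd}Q^{\bd})$ with all $\Omega_{\bd}\in R$. Taking logarithms proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
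Let $\Omega_\beta$ be the sum of the $\Omega_{\bd}$ over all $\bd$ of class $\beta$. If $\beta=k\beta'$ is supported away from anti-diagonal strata, then so is $\beta'$. Summing Theorem~\ref{thm:integral} over the $\bd$ of class $\beta$ therefore gives \eqref{eq:GV}.
\end{proof}

%----------------------------------------------------------------------
\section{An example}\label{sec:example}
Let $Z=\Tot_{\bP^1}\mathcal O(-2)\times\bC^3$, and let $t,a$ be a basis of the weights of a two-dimensional torus. Let the weights on the surface be $(t,a-t)$ at $0$ and $(-t,a+t)$ at $\infty$, and let those on $\bC^3$ be $(a,\,t-a,\,-t-a)$. The anti-diagonal pairs at $0$ and $\infty$ involve different axes of $\bC^3$.

In the notation \eqref{eq:abbr} we may take $a'=a$, $b=t-a$ and $b'=-t-a$. Then $f_1=0$, $f_2=2$ and $p_e=0$. With $q=\re^b$ and $\tilde q=\re^{b'}$, the only edge has weight $\re^{\kappa(\mu)a}=(q\tilde q)^{-\kappa(\mu)/2}$. Theorem~\ref{thm:vertex} and the Cauchy identity give
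\[
\sum_d\GW^\bullet_d\,Q^d=\sum_\mu Q^{|\mu|}s_{\mu^\tr}(q^\rho)\,s_{\mu^\tr}(\tilde q^{\,\rho})
=\Exp\frac{Q}{(q^{1/2}-q^{-1/2})(\tilde q^{1/2}-\tilde q^{-1/2})},
\]
in agreement with \cite[Sec.~2.1]{Sch26}.

%----------------------------------------------------------------------
\section{Proof of the vertex formalism}\label{sec:proof}
Fix a skeletal degree $\bd$ supported away from anti-diagonal strata. In this section products over $e$ run over the regular edges. For a partition $\nu$ we write $\fz(\nu)=|\Aut\nu|\prod_i\nu_i$, and $\chi_\mu(\nu)$ denotes the value of an irreducible character of the symmetric group.

\subsection{Torus localisation}
We recall the standard graph sum. A component of the fixed locus of possibly disconnected stable maps is described by a decorated graph $\gamma$ without isolated vertices. An edge of $\gamma$ is a cover $\phi\colon\bP^1\to C_e$ of some degree $k$, totally ramified over the two fixed points. Its factor is
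\[
B_e(k)\coloneqq\frac{e_\T\big(H^1(\bP^1,\phi^*T_Z)\big)}{e_\T\big(H^0(\bP^1,\phi^*T_Z)^{\mathrm{mov}}\big)}.
\]
A vertex of $\gamma$ lies over some $v\in V(\Gamma)$ and has a genus $g$. Suppose $n$ covers end at it, of degrees $k_j$ along half-edges $h_j$. Its factor is
\[
H_g(\boldsymbol w;x_1,\dots,x_n)\coloneqq\Big(\prod_iw_i\Big)^{n-1}
\int_{\Mbar_{g,n}}\frac{\prod_i\Lambda_g^\vee(w_i)}{\prod_{j=1}^n(x_j-\psi_j)},
\]
where $\boldsymbol w$ is the list of tangent weights at $v$, $x_j=\epsilon_{h_j}/k_j$ and $\Lambda^\vee_g(w)=\sum_l(-1)^l\lambda_lw^{g-l}$. For $(g,n)=(0,1)$ and $(0,2)$ the integral means $x_1$ and $1/(x_1+x_2)$ respectively. The contribution of $\gamma$ is
\begin{equation}\label{eq:graph}
\frac1{|\Aut\gamma|}\prod_{\text{edges of }\gamma}\frac{B_e(k)}k
\prod_{\text{vertices of }\gamma}H_g(\boldsymbol w;x_1,\dots,x_n);
\end{equation}
see \cite{GP99,LS17}. The derivation of \eqref{eq:graph} is local along the covered curves. It requires that the weights of $H^i(\bP^1,\phi^*N)$ and of the node smoothings are non-zero. This holds by Lemma~\ref{lem:indep}, since only regular edges are covered.

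We group the graphs according to the partitions $\nu_e\vdash d_e$ formed by the degrees of their covers. Label the parts of each $\nu_e$, and let $J_v$ be the set of parts on the edges adjacent to $v$. A graph with labelled edges is the same as a set partition of every $J_v$, with a genus for each block. The group $\prod_e\Aut\nu_e$ permutes the labels. Its orbits are the graphs $\gamma$ and its stabilisers are the groups $\Aut\gamma$. Hence
\begin{equation}\label{eq:loc}
\GW^\bullet_{\bd}=\sum_{(\nu_e\vdash d_e)_e}\ \prod_e\frac{\prod_{k\in\nu_e}B_e(k)}{\fz(\nu_e)}\ \prod_vH_v^\bullet.
\end{equation}
Here $H_v(I)=\sum_gH_g(\boldsymbol w;(x_j)_{j\in I})$ for $\varnothing\neq I\subseteq J_v$. For any function $F$ on the non-empty subsets of a finite set $J$ we write
\[
F^\bullet\coloneqq\sum_{\text{set partitions }\pi\text{ of }J}\ \prod_{I\in\pi}F(I).
\]

\subsection{Edge weights}
Put
\[
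P_k(t,a)\coloneqq\frac{\prod_{j=1}^{k-1}(a+jt/k)}{\prod_{j=1}^{k}(jt/k)}.
\]

\begin{lem}\label{lem:edge}
For a regular edge $e$, in the notation \eqref{eq:abbr},
\[
B_e(k)=(-1)^{kf_e+p_e}\cdot\frac{P_k(t,a)}{b}\cdot\frac{P_k(-t,a')}{b'}.
\]
\end{lem}

\begin{proof}
Set $s=t/k$. For an equivariant bundle $V$ on $C_e$ let $[V]$ be the character of $H^0(\phi^*V)-H^1(\phi^*V)$. In terms of the characters of the two fixed fibres,
\begin{equation}\label{eq:char}
[V]=\frac{V_v}{1-\re^{-s}}+\frac{V_{v'}}{1-\re^{s}}.
\end{equation}
The Euler class of a character $\sum_xn_x\re^x$ with non-zero weights is $\prod_xx^{n_x}$.

First let $L$ be a line bundle of degree $f$, with weights $x\notin\bQ t$ at $v$ and $x-ft$ at $v'$. We claim that
\begin{equation}\label{eq:dual}
e_\T[L\oplus L^\vee]=(-1)^{kf-1}\,x\,(x-ft).
\end{equation}
This is clear for $f=0$, and both sides are unchanged when $L$ is replaced by $L^\vee$. For $f>0$ we have
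\[
[L]=\sum_{j=0}^{kf}\re^{x-js},\qquad [L^\vee]=-\sum_{j=1}^{kf-1}\re^{-(x-js)}.
\]
Each of the $kf-1$ inner weights cancels up to a sign, which proves \eqref{eq:dual}.

Now let $L_1,L_2$ be the line bundles of degrees $f_1,f_2$ with weights $a,b$ at $v$, and let $M=L_1\oplus L_1^\vee\oplus L_2\oplus L_2^\vee$. By \eqref{eq:dual} and \eqref{eq:product},
\[
e_\T[M]=(-1)^{kf_e+p_e}\,ab\,a'b'.
\]
By \eqref{eq:match}, the weights of $M$ are $\pm a,\pm b$ at $v$ and $\pm a',\pm b'$ at $v'$. They differ from the weights \eqref{eq:normal} of $N$ in one place at each end, so \eqref{eq:char} gives
\[
[M]-[N]=\frac{\re^{-a}-\re^{-a-t}}{1-\re^{-s}}+\frac{\re^{-a'}-\re^{-a'+t}}{1-\re^{s}}
=\sum_{j=0}^{k-1}\big(\re^{-(a+js)}+\re^{-(a'-js)}\big).
\]
Taking Euler classes, we find
\[
\frac1{e_\T[N]}=\frac{\prod_{j=0}^{k-1}(a+js)(a'-js)}{e_\T[M]}
=\frac{(-1)^{kf_e+p_e}}{b\,b'}\prod_{j=1}^{k-1}(a+js)(a'-js).
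\]
It remains to divide by the moving weights $\pm s,\dots,\pm ks$ of $H^0(\phi^*T_{C_e})$. These are the denominators of $P_k(t,a)$ and $P_k(-t,a')$.
\end{proof}

\subsection{Vertex weights}
We now state the threefold theorem. Let $w_1,w_2,w_3$ be variables subject to $w_1+w_2+w_3=0$, with indices read modulo three. Given partitions $\nu^1,\nu^2,\nu^3$, let $J$ index all of their parts. If the part $j\in J$ has size $k_j$ and belongs to $\nu^{i(j)}$, put $x_j=w_{i(j)}/k_j$ and $P^{(j)}=P_{k_j}(w_{i(j)},w_{i(j)+1})$. For $\varnothing\neq I\subseteq J$ define the series of triple Hodge integrals
\[
G(I)\coloneqq\Big(\prod_{j\in I}P^{(j)}\Big)\sum_{g\geq0}(-1)^{g-1+|I|}\,u^{2g-2+|I|}\,
H_g\big(w_1,w_2,w_3;(x_j)_{j\in I}\big).
\]

\begin{thm}[{\cite{LLLZ09,NT20}}]\label{thm:Hodge}
As Laurent series in $u$ over $\bQ(w_1,w_2)$,
\[
G^\bullet=\sum_{|\mu^i|=|\nu^i|}\cW_{\mu^1,\mu^2,\mu^3}(\re^u)
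\prod_{i=1}^3\chi_{\mu^i}(\nu^i)\exp\left(\frac{\kappa(\mu^i)}2\cdot\frac{u\,w_{i+1}}{w_i}\right).
\]
\end{thm}

This is \cite[Eq.~(1.3)]{LLLZ09} at $\lambda=-\sqrt{-1}\,u$, multiplied by $\prod_i\fz(\nu^i)$. The vertex appears there in a different combinatorial form. Its equality with \eqref{eq:W} is \cite[Thm.~1]{NT20}, where $q$ denotes our $q^{-1}$, and it also follows from \cite{MOOP11}. As a check on the normalisation, for a single part of size one the left side begins with $u^{-1}-u/24$ and the right side is $1/(2\sinh\frac u2)$.

\begin{cor}\label{cor:vertex}
Let $h$ range over the regular half-edges at $v$. Let $\nu_h$ be the partition on the edge containing $h$, or $\varnothing$ if $h$ is not covered. Then
\[
H_v^\bullet\prod_h\prod_{k\in\nu_h}\frac{P_k(\epsilon_h,\epsilon_{\sigma(h)})}{\epsilon_v}
=\sum_{|\mu_h|=|\nu_h|}\cW(v,\bmu)\prod_h\chi_{\mu_h}(\nu_h)
\exp\left(\frac{\kappa(\mu_h)}2\cdot\frac{\epsilon_v\,\epsilon_{\sigma(h)}}{\epsilon_h}\right).
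\]
\end{cor}

\begin{proof}
In Theorem~\ref{thm:Hodge} take $u=\epsilon_v$, and let $w_1,w_2,w_3$ be the regular weights in their cyclic order. This substitution is defined because $w_1,w_2$ are linearly independent by Lemma~\ref{lem:indep} and the coefficient of each power of $u$ is homogeneous of degree zero. Mumford's relation $\Lambda_g^\vee(u)\Lambda_g^\vee(-u)=(-u^2)^g$ \cite{Mum83} gives
\[
H_g(w_1,w_2,w_3,u,-u;x_1,\dots,x_n)=(-u^2)^{g-1+n}\,H_g(w_1,w_2,w_3;x_1,\dots,x_n),
\]
and the same is immediate in the two unstable cases. Thus $H_v(I)\prod_{j\in I}(P^{(j)}/u)=G(I)$ for every $I$. The left side of the corollary is therefore $G^\bullet$.
\end{proof}

\subsection{Gluing}
\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
Insert Lemma~\ref{lem:edge} into \eqref{eq:loc} and move the two end factors of every cover to the adjacent vertices. An edge $e$ retains only $(-1)^{f_ed_e+p_e\ell(\nu_e)}/\fz(\nu_e)$, and each vertex is evaluated by Corollary~\ref{cor:vertex}. Exchanging the finite sums, we obtain
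\begin{multline*}
\GW^\bullet_{\bd}=\sum_{\bmu}\ \prod_v\cW(v,\bmu)\prod_{e=(h,h')}\Bigg[(-1)^{f_ed_e}
\exp\left(\frac{\kappa(\mu_h)\,ab-\kappa(\mu_{h'})\,a'b'}{2t}\right)\\
\times\sum_{\nu\vdash d_e}(-1)^{p_e\ell(\nu)}\,\frac{\chi_{\mu_h}(\nu)\,\chi_{\mu_{h'}}(\nu)}{\fz(\nu)}\Bigg],
\end{multline*}
where $\mu_h$ and $\mu_{h'}$ run independently over the partitions of $d_e$.

Recall that $(-1)^{\ell(\nu)}\chi_\mu(\nu)=(-1)^{|\nu|}\chi_{\mu^\tr}(\nu)$. By the orthogonality of characters, only the terms with $\bmu\in\cP_{\bd}$ survive, and for these the sum over $\nu$ equals $(-1)^{p_ed_e}$. For such $\bmu$ we also have $\kappa(\mu_{h'})=(-1)^{p_e}\kappa(\mu_h)$. So the square bracket is the weight $E(e,\bmu)$ of \eqref{eq:E}.
\end{proof}

%----------------------------------------------------------------------
\appendix
\section{The plethystic exponential in localised K-theory}\label{sec:Exp}

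\begin{lem}\label{lem:Exp}
For every $r\in R$, the series $\Exp(ry)$ of \eqref{eq:Exp} has coefficients in $R$.
\end{lem}

\begin{proof}
Let $S\subseteq R$ be the set of elements with this property. It is an additive subgroup, because $\Exp$ turns differences into quotients of series with constant term $1$. It contains every monomial $x=\prod_iq_i^{n_i/2}$, because $\Exp(xy)=1/(1-xy)$. So it contains all Laurent polynomials. It remains to show that $S$ is stable under division by $1-x$ for every monomial $x\neq1$.

Let $r\in S$, and write $\Exp(ry)=\sum_nc_ny^n$ and $F(y)=\Exp\big(ry/(1-x)\big)=\sum_nF_ny^n$. From \eqref{eq:Exp} we read off $F(y)=F(xy)\Exp(ry)$, that is,
\[
(1-x^n)\,F_n=\sum_{j=0}^{n-1}x^jF_j\,c_{n-j}\qquad(n\geq1).
\]
Since $F_0=1$ and $1-x^n$ is a unit of $R$, induction gives $F_n\in R$ for all $n$.
\end{proof}

%----------------------------------------------------------------------
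\end{document}
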